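\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\M}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\mbif}{\mu_{\mathrm{bif}}}
\newcommand{\Pern}{\mathrm{Per}_n}
\newcommand{\PernZ}{\mathrm{Per}_n/\bbZ_n}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}

\title[Critical points of the multipliers]{A short proof of equidistribution of critical points of the multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

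\begin{abstract}
The multiplier of a period $n$ orbit of $f_c(z)=z^2+c$ is an algebraic function of $c$. Firsova and Gorbovickis proved that its critical points equidistribute on the boundary of the Mandelbrot set as $n\to\infty$, and that so do the parameters where its derivative equals $s_n$, provided that $\limsup|s_n|^{1/n}\le2$. We give a short proof of this theorem. It includes a direct proof of the lemma of Buff and Gauthier on which the original argument rests.
\end{abstract}

\maketitle

\section{Introduction}

Let
$$
f_c(z)=z^2+c,\qquad c\in\bbC.
$$
A period $n$ orbit of $f_{c_0}$ whose multiplier is not $1$ persists for $c$ near $c_0$, and its multiplier depends holomorphically on $c$. If the derivative of this function vanishes at $c_0$, then $c_0$ is called a \textit{critical point of a period $n$ multiplier}. Such points are of interest because multipliers uniformize the hyperbolic components of the Mandelbrot set $\M$, and their critical values limit how far the inverse maps can be continued.

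Write $X_n$ for the set of these critical points, listed with multiplicity, and $\mbif$ for the equilibrium measure of $\M$. Answering a question from~\cite{BelG}, Firsova and Gorbovickis proved the following.

\begin{thmx}[\cite{FG}]\label{thmA}
As $n\to\infty$, the measures $\frac1{\#X_n}\sum_{x\in X_n}\delta_x$ converge weakly to $\mbif$.
\end{thmx}

We give a short proof of this result in its general form \cite[Theorem~2.5]{FG}, restated below as Theorem~\ref{main}. The separate result of~\cite{FG} on accumulation points outside of $\M$ is not treated here.

Equidistribution was known earlier for centers of hyperbolic components~\cite{Levin} and for parameters with a prescribed multiplier~\cite{BB,BG}. Like~\cite{BG} and~\cite{FG}, we first identify the limit of the potentials outside of $\M$, and then on $\M$. We simplify both steps.

Outside of $\M$, the proof in~\cite{FG} bounds the contribution of each orbit from above and from below. This requires an ergodic theorem for holomorphic roots of the multipliers and, for the atypical orbits, a count of zeros and a normal family argument after the zeros are divided out. We use no lower bound on these contributions. The parameters in question are, up to a negligible set, the zeros of an explicit \emph{monic} polynomial, and for monic polynomials an upper bound is enough. That bound is proved at one parameter at a time, from Harnack's inequality and a variance estimate.

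On $\M$, the proof in~\cite{FG} quotes a lemma of Buff and Gauthier~\cite{BG}: the Green's function of $\bbC\setminus\M$ has only one subharmonic extension to $\bbC$. Their proof needs the fact that $\mbif$ gives no mass to the boundary of any interior component of $\M$, hyperbolic or not. They deduce this from Zakeri's description of $\mbif$-typical parameters~\cite{Zakeri}; Okuyama~\cite{Okuyama} has recently given a simpler derivation from Kiwi's work on critical portraits. We prove the lemma without this fact, by differentiating the recursion for the critical orbit.

Several ingredients are borrowed. Clearing the poles at parabolic parameters, and using that most orbits have nearly the same Lyapunov exponent, are ideas of~\cite{FG}. The bound on the logarithmic derivatives of the multipliers appears in~\cite{FG2}. Passing from an upper bound to an equality by the maximum principle is classical for asymptotically extremal polynomials (see~\cite{SS}), and Okuyama~\cite{Okuyama} uses this scheme for prescribed values of the multipliers themselves. That the critical orbit consists of Faber polynomials of $\M$ is known from the work of Ewing and Schober~\cite{ES}.

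Section~\ref{sec_statement} contains the definitions, the classical facts that we use, and the general theorem. The monic polynomial is constructed in Section~\ref{sec_poly}. In Section~\ref{sec_proof} we reduce the theorem to two lemmas, which are proved in Sections~\ref{sec_outside} and~\ref{sec_inside}.

\section{Statement of results}\label{sec_statement}

Period always means exact period. The Laplacian is normalized by $\Delta\log|c|=\delta_0$.

The polynomial $Q_n(c):=f_c^{\circ n}(c)$ is monic of degree $2^n$, and $\M$ is the set where $|Q_n|\le2$ for all $n\ge0$. Its Green's function and equilibrium measure are
$$
G_\M:=\lim_{n\to\infty}2^{-n}\log^+|Q_n|,\qquad \mbif:=\Delta G_\M.
$$

Let $\Pern$ be the closure in $\bbC^2$ of the set of pairs $(c,z)$ with $z$ of period $n$ under $f_c$. The map $(c,z)\mapsto(c,f_c(z))$ generates an action of $\bbZ_n$ on it. We write points of the quotient as $(c,\cO)$, where $\cO$ is an orbit of $f_c$. The derivative $(f_c^{\circ n})'(z)$ descends to a function $\rho_n\colon\PernZ\to\bbC$.

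\begin{definition}
A point $(c,\cO)\in\PernZ$ at which $\rho_n=1$ is \textit{parabolic}. It is \textit{primitive} if $\cO$ has period $n$, and \textit{satellite} if the period of $\cO$ is a proper divisor of $n$.
\end{definition}

At all other points $\cO$ has period $n$, by the Implicit Function Theorem. Besides textbook analysis, we use only the following classical facts.

\begin{itemize}
\item[(F1)] (\cite{DH}) The function $G_\M$ is continuous and subharmonic, and vanishes on $\M$. Outside of $\M$ it equals $\log|\Phi|$, where $\Phi\colon\bbC\setminus\M\to\bbC\setminus\overline\bbD$ is a conformal isomorphism. Near infinity, $\Phi=\lim Q_n^{1/2^n}$, where the roots and $\Phi$ are asymptotic to $c$.
\item[(F2)] (\cite{BDK}, \cite[Appendix~A]{Milnor}) If $c\notin\M$, then all periodic orbits of $f_c$ are repelling, the Julia set $J_c$ does not contain $0$, and $f_c|_{J_c}$ is topologically conjugate to the one-sided shift on two symbols.
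\item[(F3)] (\cite[\S\S4--6]{Milnor}; see also \cite[\S3.2]{BelG}) The curve $\PernZ$ is smooth. The function $\rho_n$ is holomorphic, and is a local coordinate at each parabolic point. The projection $(c,\cO)\mapsto c$ is proper, with local degree $2$ at primitive parabolic points and $1$ elsewhere.
\end{itemize}

By (F3), the function $\sigma_n:=d\rho_n/dc$ is holomorphic on $\PernZ$ away from the primitive parabolic points.

\begin{definition}
For $n\ge3$ and $s\in\bbC$, put
$$
\nu_{s,n}:=\frac1{M_n}\sum_{\sigma_n(c,\cO)=s}\delta_c,
$$
where the solutions $(c,\cO)\in\PernZ$ are repeated according to multiplicity and $M_n$ is their number.
\end{definition}

Lemma~\ref{poly} will show that $M_n$ does not depend on $s$ and that $M_n\sim2^n$.

\begin{theorem}[\cite{FG}]\label{main}
If the complex numbers $s_n$ satisfy
\begin{equation}\label{growth}
\limsup_{n\to\infty}\frac1n\log|s_n|\le\log2,
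\end{equation}
then $\nu_{s_n,n}\to\mbif$ weakly on $\bbC$.
\end{theorem}

Theorem~\ref{thmA} is the case $s_n=0$, since $\sigma_n\neq0$ at satellite points by (F3).

\section{Derivatives of the multipliers and a monic polynomial}\label{sec_poly}

Let $k_n$ be the degree of the projection $\PernZ\to\bbC$. By (F2), $nk_n$ is the number of binary sequences of period $n$. Hence $2^n-2^{n/2+1}\le nk_n\le2^n$, and
$$
d_n:=(n-1)k_n\sim2^n.
$$
Below, $\prod_\cO$ denotes the product over the $k_n$ points above $c$, counted with local degree. If $h$ is holomorphic on $\PernZ$, then by properness $\prod_\cO h(c,\cO)$ is an entire function of $c$. Its zeros are the projections of the zeros of $h$, with multiplicities added.

\begin{lemma}\label{poly}
For $n\ge3$ and $s\in\bbC$, the formula
\begin{equation}\label{T_def}
T_{s,n}(c):=\prod_\cO\frac{2\,(\rho_n(c,\cO)-1)\,(\sigma_n(c,\cO)-s)}{n(-4)^n}
\end{equation}
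defines a monic polynomial of degree $d_n$. Its zeros are the projections of the solutions of $\sigma_n=s$, with multiplicity, together with one additional zero for each satellite point. There are at most $n2^{n/2}$ satellite points.
\end{lemma}

\begin{proof}
By (F3), $t=\rho_n-1$ has a simple zero at every parabolic point. At a primitive one, $c=c_0+bt^2+\cdots$ with $b\ne0$, so $\sigma_n=dt/dc$ has a simple pole, which cancels this zero. Thus $(\rho_n-1)(\sigma_n-s)$ is holomorphic on the whole curve, and $T_{s,n}$ is an entire function with the stated zeros.

If $|z|>1+\sqrt{|c|}$, then $|f_c(z)|>|z|$. So every periodic point satisfies
\begin{equation}\label{radius}
|z|\le1+\sqrt{|c|}.
\end{equation}
As $c\to\infty$, this gives $z^2=f_c(z)-c\sim-c$, and hence $\rho_n^2\sim(-4c)^n$ on every branch, for every fixed $n\ge1$. Cauchy's estimate for $\log(\rho_n^2/(-4c)^n)$ on the disk of radius $|c|/2$ about $c$ yields $2\sigma_n/\rho_n-n/c=o(1/|c|)$. Thus $\sigma_n\sim n\rho_n/(2c)$, which tends to infinity when $n\ge3$. Each factor in~\eqref{T_def} is therefore asymptotic to $c^{n-1}$, and $T_{s,n}$ is a monic polynomial of degree $d_n$.

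In the same way, $\prod_\cO(\rho_p-\omega)$ is a polynomial of degree $pk_p/2\le2^{p-1}$, for any $p\ge1$ and $\omega\in\bbC$. A satellite point of $\PernZ$ solves $\rho_p=\omega$ for some $p\le n/2$ and some $\omega$ with $\omega^n=1$. So there are at most $n\sum_{p\le n/2}2^{p-1}\le n2^{n/2}$ of them.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec_proof}

Fix a sequence $\{s_n\}$ satisfying~\eqref{growth}, and set
$$
u_n:=\frac1{d_n}\log|T_{s_n,n}|,\qquad n\ge3.
$$
The next two lemmas are proved in Sections~\ref{sec_outside} and~\ref{sec_inside}. The second one is the lemma of Buff and Gauthier~\cite[Lemma~2]{BG}.

\begin{lemma}\label{upper}
On $\bbC\setminus\M$, the functions $u_n$ are locally uniformly bounded above, and $\limsup u_n\le G_\M$ pointwise.
\end{lemma}

\begin{lemma}\label{rigid}
If $u$ is subharmonic on $\bbC$ and $u=G_\M$ on $\bbC\setminus\M$, then $u=G_\M$ on $\bbC$.
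\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $T_{s_n,n}$ is monic, the mean of $u_n$ over the circle $|c|=R$ is at least $\log R$. For $R>2$ the mean of $G_\M$ equals $\log R$, because $G_\M-\log|c|$ is harmonic for $|c|>2$ and tends to $0$ at infinity. Integrating with respect to area over $W=\{3<|c|<4\}$, we get
\begin{equation}\label{mean}
\int_W(u_n-G_\M)\,dA\ge0.
\end{equation}

By Lemma~\ref{upper} and the maximum principle, the $u_n$ are uniformly bounded above on every disk. By~\eqref{mean}, no subsequence tends to $-\infty$ locally uniformly. Under these two conditions, the compactness theorem for subharmonic functions \cite[Theorem~4.1.9]{Hormander} says that every subsequence has a further subsequence converging in $L^1_\loc(\bbC)$ to a subharmonic function $u$. We may assume that it also converges almost everywhere.

On the connected set $\bbC\setminus\M$, the function $u-G_\M$ is subharmonic. It is nonpositive almost everywhere by Lemma~\ref{upper}, hence everywhere by the submean inequality. By~\eqref{mean} it vanishes somewhere in $W$, so it vanishes on $\bbC\setminus\M$ by the maximum principle. Lemma~\ref{rigid} now gives $u=G_\M$ on $\bbC$.

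Thus $u_n\to G_\M$ in $L^1_\loc(\bbC)$, and $\Delta u_n\to\mbif$ as distributions. All these are probability measures, so the convergence is weak. Finally, by Lemma~\ref{poly}, the measures $\Delta u_n$ and $\nu_{s_n,n}$ differ in total variation by at most $2n2^{n/2}/d_n$, which tends to $0$.
\end{proof}

\section{An upper bound outside of the Mandelbrot set}\label{sec_outside}

Fix $c\notin\M$. By (F2), the map $f_c^{\circ n}$ has $2^n$ distinct fixed points. Let $\bbE$ denote the average over them, and for such a point $z$ put
$$
a_n(z):=\frac1n\sum_{j=0}^{n-1}\log|f_c^{\circ j}(z)|.
$$
By (F2) and~\eqref{radius},
\begin{equation}\label{range}
1<|(f_c^{\circ n})'(z)|=2^ne^{na_n(z)}\le\bigl(2+2\sqrt{|c|}\bigr)^n.
\end{equation}

\begin{proposition}\label{lln}
We have $\bbE|a_n|\to G_\M(c)/2$ as $n\to\infty$.
\end{proposition}

\begin{proof}
The mean of $a_n$ is computed as in \cite[\S5]{FG}. The roots of $f_c^{\circ n}(z)-z$ are permuted by $f_c$, and their product is $f_c^{\circ n}(0)=Q_{n-1}(c)$. Hence
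$$
\bbE a_n=2^{-n}\log|Q_{n-1}(c)|\to G_\M(c)/2>0.
$$
It remains to show that the standard deviation of $a_n$ tends to $0$.

Let $\delta>0$. Since $\log|z|$ is continuous on $J_c$, it is uniformly within $\delta$ of a function $\varphi$ that depends only on the first $m$ symbols of $z$, for some $m$. A uniformly chosen fixed point of $f_c^{\circ n}$ is coded by $n$ independent symbols, repeated periodically, and $\varphi\circ f_c^{\circ i}$ depends only on those in positions $i,\dots,i+m-1$ modulo $n$. So for each $i$, the variables $\varphi\circ f_c^{\circ i}$ and $\varphi\circ f_c^{\circ j}$ are independent for all but at most $2m$ indices $j\in\{0,\dots,n-1\}$. The variance of $\frac1n\sum_{j=0}^{n-1}\varphi\circ f_c^{\circ j}$ is therefore at most $2m\|\varphi\|_\infty^2/n$, and the standard deviation of $a_n$ is at most $\delta+\|\varphi\|_\infty\sqrt{2m/n}$. Let $n\to\infty$ and then $\delta\to0$.
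\end{proof}

\begin{proof}[Proof of Lemma~\ref{upper}]
On the disk of radius $r=\dist(c,\M)$ about $c$, each branch of $\log|\rho_n|$ is a positive harmonic function, by (F2). Harnack's inequality and~\eqref{range} give, at the center,
$$
\left|\frac{\sigma_n}{\rho_n}\right|=\bigl|\nabla\log|\rho_n|\bigr|\le\frac2r\log|\rho_n|\le Kn,
\qquad K:=\frac2r\log\bigl(2+2\sqrt{|c|}\bigr).
$$
By~\eqref{growth}, $|s_n|\le2^ne^{n\varepsilon_n}$ for some $\varepsilon_n\ge0$ tending to $0$. So the factor of~\eqref{T_def} that corresponds to the orbit of $z$ has modulus at most
$$
\frac{4|\rho_n|\,(Kn|\rho_n|+|s_n|)}{n4^n}\le(4K+4)\,e^{2n(|a_n(z)|+\varepsilon_n)}.
$$
Take logarithms and sum over the $k_n$ orbits. Each of them contains $n$ of the $2^n$ fixed points of $f_c^{\circ n}$, so
$$
u_n(c)\le\frac{\log(4K+4)+2n\varepsilon_n}{n-1}+\frac{2^{n+1}}{d_n}\,\bbE|a_n|.
$$
Recall that $d_n\sim2^n$. By~\eqref{range}, the right-hand side is bounded on compact subsets of $\bbC\setminus\M$, uniformly in $n$. By Proposition~\ref{lln}, it tends to $G_\M(c)$.
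\end{proof}

\section{Subharmonic extensions to the Mandelbrot set}\label{sec_inside}

The analogue of Lemma~\ref{rigid} for the closed unit disk is false, as $\log|c|$ and $\log^+|c|$ show. The property of $\M$ that we need is the following.

\begin{proposition}\label{weak}
The polynomials $Q_n$ tend to $0$ weakly in $L^2(\mbif)$.
\end{proposition}

\begin{proof}
Let $\Psi=\Phi^{-1}$. The measure $\mbif$ is the harmonic measure of $\bbC\setminus\M$ at infinity, that is, the image of normalized arc length on $\partial\bbD$ under the radial limits of $\Psi$. So it suffices to show that $Q_n\circ\Psi\to0$ weakly in $L^2(\partial\bbD)$.

Fix $n$. Since $Q_{j+1}=Q_j^2(1+c/Q_j^2)$, and $|Q_j(c)|$ increases with $j$ when $|c|>2$, it follows from (F1) that, as $c\to\infty$,
$$
\Phi^{2^n}=Q_n\prod_{j\ge n}\Bigl(1+\frac c{Q_j^2}\Bigr)^{2^{n-j-1}}
=Q_n\Bigl(1+O\Bigl(\frac{c}{Q_n^2}\Bigr)\Bigr)=Q_n+O(c^{1-2^n})
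$$
(cf.~\cite{ES}). Hence $Q_n(\Psi(\zeta))=\zeta^{2^n}+O(\zeta^{1-2^n})$ as $\zeta\to\infty$. This function is bounded near $\partial\bbD$, so its Laurent coefficients are the Fourier coefficients of its radial limit. Thus the $k$-th Fourier coefficient of $Q_n\circ\Psi$ vanishes whenever $|k|<2^n-1$. Since also $|Q_n\circ\Psi|\le2$ almost everywhere on $\partial\bbD$, the sequence tends weakly to $0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rigid}]
The maximum principle on $\{G_\M<\varepsilon\}$ gives $u\le\varepsilon$ on $\M$, for every $\varepsilon>0$. So $w:=G_\M-u$ is nonnegative. It is also lower semicontinuous and integrable, and it vanishes outside of $\M$. For any polynomial $P$, pair the compactly supported distribution $\Delta w=\mbif-\Delta u$ with $|P|^2$. As $\Delta u\ge0$, we obtain
\begin{equation}\label{green}
\frac2\pi\int_\bbC w\,|P'|^2\,dA=\langle\Delta w,|P|^2\rangle\le\int|P|^2\,d\mbif.
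\end{equation}

Suppose that $w(c_0)>0$ for some $c_0\in\M$. Then $w$ exceeds a positive constant on a disk centered at $c_0$. By~\eqref{green} and the submean inequality for $|P'|^2$ on this disk, there is a constant $C$ such that
$$
|P'(c_0)|\le C\,\|P\|_{L^2(\mbif)}\qquad\text{for all polynomials }P.
$$
So $P\mapsto P'(c_0)$ extends to a bounded linear functional on $L^2(\mbif)$, and Proposition~\ref{weak} implies that $Q_n'(c_0)\to0$. But differentiating $Q_{n+1}=Q_n^2+c$ gives
$$
Q_{n+1}'(c_0)=2Q_n(c_0)Q_n'(c_0)+1,
$$
and $|Q_n(c_0)|\le2$. In the limit we get $0=1$, a contradiction. Hence $w\equiv0$.
\end{proof}

\end{document}
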